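\documentclass{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\Z{{\mathbb Z}}

\title{Bi-orderings and lifting of flat knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I. Nikonov proved that a flat knot in an oriented surface can be lifted to a knot, compatibly with all Reidemeister moves, exactly when its homotopy class is not a proper power. We give a short direct proof. The lifting is defined by an explicit rule: at a crossing with halves $a$ and $b$, compare $ab$ with $ba$ in a bi-ordering of the surface group. For a proper power, a contradiction is obtained by sliding one bigon along a spiral.

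An appendix contains a proof of the classical fact that surface groups are bi-orderable.
\end{abstract}

\section{Introduction}

Forgetting which branch passes over at each crossing turns a knot in a thickened surface into a flat knot. For a single diagram this information can be restored arbitrarily. In his study~\cite{N} of functorial maps, which generalize the parity projection of V.O. Manturov~\cite{M}, I. Nikonov asked when it can be restored on all diagrams of a flat knot at once, so that flat moves become Reidemeister moves. The answer is the final theorem of the main text of his paper.

\begin{theorem*}[{\cite[Theorem 8]{N}}]
Let $F$ be a compact connected oriented surface. A flat knot in $F$ admits a lifting if and only if its class $\kappa\in\pi_1(F)$ is not a proper power.
\end{theorem*}

The proof in~\cite{N} has three stages. First, the classification of crossings from~\cite{Nct} converts a lifting into a subset of $\pi_1(F)$, invariant under a certain monodromy group. Second, these subsets are matched with the discrete left-invariant preorderings in which $\kappa^{-1}$ is a least positive element. Third, such a preordering is constructed from J. Hempel's theorem~\cite{H} that $\pi_1(F)/\langle\langle\kappa\rangle\rangle$ is locally indicable, the left-orderability of locally indicable groups, and a homomorphism to $\Z$ on the normal closure of $\kappa$.

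Orderings have been applied to related problems before. N. Smythe~\cite{S} used them to lift an individual diagram of a contractible curve to the unknot. L. Louder and H. Wilton~\cite{LW} used a tower argument to lift a primitive immersed loop in a graph $\Gamma$ to an embedding in $\Gamma\times\mathbb R$. Y. Antol\'{\i}n, W. Dicks and Z. \v{S}uni\'c~\cite{ADS} proved that maximal cyclic subgroups of orientable surface groups are left relatively convex. Their result can replace the third stage above, but not the first two.

Our aim is to prove the theorem without any of the three stages. The whole construction is the following rule, in which $<$ is a suitable bi-ordering of $\pi_1(F)$.
\begin{quote}
A crossing splits the curve into two loops $a$ and $b$. The branch that starts $a$ passes over if $ab>ba$, or if $ab=ba$ and $a>1$.
\end{quote}
The rule needs no base point, because a bi-ordering is invariant under conjugation. Its compatibility with the moves comes down to the fact that the inequalities $abc>bca>cab>abc$ cannot all hold. The underlying observation, that a bi-ordering gives an invariant order on each conjugacy class, is not new; it appears, for instance, in the theory of orderable quandles~\cite{DDHPV}. The converse implication is proved on an explicit family of diagrams, and it extends the three-crossing argument given in~\cite{N} for the flat unknot.

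Section~\ref{sec:def} gives the definitions and the two textbook facts on surface groups that we use. In Section~\ref{sec:lift} we check the rule (Section~\ref{subsec:rule}), exclude proper powers (Section~\ref{subsec:powers}) and deduce the theorem. Section~\ref{sec:open} lists two questions. Appendix~\ref{app} recalls how bi-orderings of surface groups are constructed.

\section{Flat knots and orderings}\label{sec:def}

\subsection{Liftings}

Throughout, $F$ is a compact connected oriented surface, possibly with boundary, and $G=\pi_1(F)$. An element of $G$ is a \emph{proper power} if it equals $\gamma^k$ for some $\gamma\in G$ and $k\ge2$. In particular, $1$ is a proper power.

A \emph{flat diagram} is an oriented closed curve immersed in the interior of $F$ whose only multiple points are transverse double points, called \emph{crossings}. A \emph{flat knot} is a free homotopy class of such curves. Equivalently, it is a class of flat diagrams modulo isotopies and the flat Reidemeister moves $\bar\Omega_1,\bar\Omega_2,\bar\Omega_3$. We represent a flat knot $K$ by an element $\kappa\in G$, defined up to conjugation.

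\begin{definition}[{\cite[Section 4.4]{N}}]\label{def:lifting}
A \emph{lifting} of $K$ is a choice of the upper branch at every crossing of every diagram of $K$ which turns each flat move $\bar\Omega_i$ into a Reidemeister move $\Omega_i$. Explicitly, the conditions are:
\begin{itemize}
\item[(L0)] the choice is preserved by isotopies, and a move preserves it at all crossings outside the disk of the move;
\item[(L2)] in a move $\bar\Omega_2$, the same strand is the upper one at both crossings of the bigon;
\item[(L3)] in a move $\bar\Omega_3$, each pair of strands has the same upper strand before and after the move, and the relation ``passes over'' on the three strands is not cyclic.
\end{itemize}
\end{definition}

The crossing created by $\bar\Omega_1$ may be lifted in either way. As in~\cite{N}, where a lifting is a binary trait, the move between the lifted diagrams is the one lying over the given flat move.

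\subsection{Bi-orderings}

A \emph{bi-ordering} of a group is a total order invariant under left and right multiplication. We use two classical facts.
\begin{itemize}
\item[(F1)] The group $G$ has a bi-ordering (see~\cite[Section 3.3]{CR}, or Appendix~\ref{app}).
\item[(F2)] If $F$ is not the torus, the centralizer $Z(g)$ of every element $g\ne1$ of $G$ is infinite cyclic (see~\cite[Section 1.1]{FM}).
\end{itemize}

\begin{lemma}\label{lem:order}
If $\kappa$ is not a proper power, then $G$ has a bi-ordering in which $\kappa$ is the least positive element of $Z(\kappa)$.
\end{lemma}

\begin{proof}
If $F$ is the torus, extend $\kappa$ to a basis $\kappa,\eta$ of $G\simeq\Z^2$ and order the elements $\eta^p\kappa^q$ lexicographically by $(p,q)$. Otherwise $Z(\kappa)$ is cyclic, and it is generated by $\kappa$ because $\kappa$ is not a proper power. Take any bi-ordering of $G$, and reverse it if necessary to get $\kappa>1$.
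\end{proof}

Conjugation preserves a bi-ordering. Hence every conjugate of $\kappa$ is also the least positive element of its own centralizer. For the same reason, the ordering transfers to $\pi_1(F,z)$ for every $z\in F$, independently of the path joining $z$ to the base point.

\section{Lifting of flat knots}\label{sec:lift}

\subsection{The lifting rule}\label{subsec:rule}

In this subsection $\kappa$ is not a proper power, and $G$ is ordered as in Lemma~\ref{lem:order}.

\begin{definition}
A pair $(a,b)$ of elements of $G$ is \emph{dominant} if $ab>ba$, or if $ab=ba$ and $a>1$.
\end{definition}

\begin{lemma}\label{lem:cyclic}
Let $m\ge2$ and let the product $a_1\cdots a_m$ be conjugate to $\kappa$. Read the indices modulo $m$ and put $b_i=a_{i+1}\cdots a_{i+m-1}$. Then at least one of the pairs $(a_i,b_i)$ is dominant, and at least one is not.
\end{lemma}

\begin{proof}
Put $\kappa_i=a_ib_i$, so that $b_ia_i=\kappa_{i+1}$. If the $\kappa_i$ are not all equal, then $\kappa_i>\kappa_{i+1}$ for some $i$ and $\kappa_j<\kappa_{j+1}$ for some $j$, and we are done.

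Suppose they are all equal. Since $\kappa_{i+1}=a_i^{-1}\kappa_ia_i$, every $a_i$ lies in $Z(\kappa_1)$, and $(a_i,b_i)$ is dominant exactly when $a_i>1$. If all $a_i\le1$, then $\kappa_1\le1$. If all $a_i>1$, then $1<a_1<\kappa_1$. Both are impossible, since $\kappa_1$ is the least positive element of $Z(\kappa_1)$.
\end{proof}

Let $c$ be a crossing of a diagram of $K$. Each of the two branches at $c$ starts a \emph{half} of the diagram: the loop that leaves $c$ along this branch and ends at its first return to $c$. Let $a,b\in\pi_1(F,c)$ be the classes of the halves. Their product is the class of the whole curve. By Lemma~\ref{lem:cyclic} with $m=2$, exactly one of the pairs $(a,b)$ and $(b,a)$ is dominant. So the following rule makes sense:
\begin{equation}\label{eq:rule}
\text{the branch that starts $a$ is the upper one}\iff (a,b)\text{ is dominant.}
\end{equation}

\begin{proposition}\label{prop:exist}
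The rule~\eqref{eq:rule} is a lifting of $K$.
\end{proposition}

\begin{proof}
An isotopy, or a move whose disk does not contain $c$, changes the halves at $c$ by a homotopy. Thus $(a,b)$ changes only by a transfer of the base point, and (L0) holds.

Consider a move $\bar\Omega_m$, $m=2$ or $3$, in a disk $U$. The disk is simply connected, so it can serve as the base point. Number the $m$ strands in $U$ in the cyclic order in which the curve traverses them. Let $a_i$ be the class of the arc of the curve that leads from strand $i$ to strand $i+1$. These arcs lie outside $U$, so the move does not change them.

Any two strands have the form $i,\,i+1$ modulo $m$. At any crossing of these two strands in $U$, before or after the move, the half that starts along strand $i$ has class $a_i$, and the other half has class $b_i$. Therefore strand $i$ passes over strand $i+1$ exactly when $(a_i,b_i)$ is dominant. This proves (L2) and the first part of (L3). For $m=3$, a cyclic arrangement would mean that all three pairs $(a_i,b_i)$ are dominant or that none is. Lemma~\ref{lem:cyclic} excludes both cases.
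\end{proof}

\subsection{Proper powers}\label{subsec:powers}

\begin{proposition}\label{prop:power}
If $\kappa=\gamma^k$ with $k\ge2$, then $K$ has no lifting.
\end{proposition}

\begin{proof}
Take a flat diagram $C$ of the class $\gamma$ (a small circle if $\gamma=1$). Replace it by $k$ parallel copies, in positions $1,\dots,k$ from left to right. For a word $u$ in the letters $\sigma_1,\dots,\sigma_{k-1}$, let $D(u)$ be obtained by inserting the flat braid $u$ at a fixed place away from the crossings of $C$. Here $\sigma_i$ is a crossing of the strands in positions $i$ and $i+1$, and words are read in the direction of $C$. If the permutation of $u$ is a $k$-cycle, then $D(u)$ is a diagram of $K$. Put
\[
w=\sigma_1\sigma_2\cdots\sigma_{k-1},\qquad A_i=D(\sigma_i^2w),\qquad B_i=D(w\sigma_i^2),\qquad 1\le i\le k-1.
\]
Name the strands of these braids by their initial positions. In $w$, strand $1$ crosses strands $2,\dots,k$ in turn and ends in position $k$, while strand $j\ge2$ ends in position $j-1$.

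Suppose that $K$ has a lifting. Each $A_i$ and $B_i$ is obtained from $D(w)$ by a move $\bar\Omega_2$. By (L0), the crossings of $w$ are lifted in the same way in all these diagrams. By (L2), one strand of the bigon $\sigma_i^2$ is the upper one at both of its crossings. Call the bigon \emph{left} if this strand enters the bigon in position $i$, and \emph{right} otherwise.

1. \emph{The bigons of all the diagrams $A_i$ and $B_i$ have the same type.} Sliding the two crossings of the bigon once around $C$ turns $B_i$ into $A_i$. This takes only isotopies and moves $\bar\Omega_3$, which occur when a crossing passes a transverse strand. For $2\le i\le k-1$, the word $\sigma_iw$ turns into $w\sigma_{i-1}$ by an isotopy and the single move
\begin{equation}\label{eq:triangle}
\sigma_i\sigma_{i-1}\sigma_i\longrightarrow\sigma_{i-1}\sigma_i\sigma_{i-1},
\end{equation}
which carries a crossing of strands $i$ and $i+1$ across strand $1$. Two such moves turn $A_i$ into $B_{i-1}$, and strand $i$ enters the bigon on the left in both diagrams. By (L0) and (L3), the type is constant along the chain
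\[
B_{k-1}\to A_{k-1}\to B_{k-2}\to\dots\to B_1\to A_1.
\]
Switching all crossings of all diagrams gives another lifting, so we may assume that all these bigons are left.

2. \emph{In $w$, strand $1$ passes over every other strand.} The word of $A_1$ begins with $\sigma_1^3$. Strand $1$ is the upper one at the first two crossings, since the bigon is left. The second and third crossings also bound a bigon, so by (L2) strand $1$ passes over strand $2$ in $w$.

Suppose that strand $1$ passes over strand $i$ in $w$, where $2\le i\le k-1$. The first move~\eqref{eq:triangle} applied to $A_i$ involves strands $1$, $i$ and $i+1$. There strand $1$ passes over strand $i$, and strand $i$ passes over strand $i+1$ because the bigon is left. By (L3), strand $1$ passes over strand $i+1$. The claim follows by induction.

3. The word of $B_{k-1}$ ends with $\sigma_{k-1}^3$. The first of these three crossings belongs to $w$, so strand $1$ is the upper one there. By (L2), it is also the upper one at the second crossing. But strand $1$ enters the final factor $\sigma_{k-1}^2$ in position $k$. Hence the bigon of $B_{k-1}$ is right, contrary to step~1.
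\end{proof}

Together, Propositions~\ref{prop:exist} and~\ref{prop:power} give Nikonov's criterion.

\begin{theorem}
A flat knot in a compact connected oriented surface $F$ admits a lifting if and only if its class in $\pi_1(F)$ is not a proper power. In particular, a contractible flat knot admits no lifting.
\end{theorem}

\begin{example}
Let $F$ be the annulus and $\kappa$ a generator of $G$. The halves at a crossing are $\kappa^n$ and $\kappa^{1-n}$. Exactly one exponent is positive, and the branch that starts the corresponding half is the upper one.
\end{example}

\begin{example}
Let $F$ be a pair of pants and $K$ the figure-eight curve whose halves $x,y$ freely generate $G$. Use the ordering of Lemma~\ref{lem:magnus} below, with $x$ preceding $y$. Then $xy>1$. The Magnus expansion of $xy(yx)^{-1}$ is $1+\xi_x\xi_y-\xi_y\xi_x+\cdots$, so $xy>yx$. Thus the branch that starts $x$ is the upper one.
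\end{example}

\begin{remark}
The rule has a simple meaning in the universal cover when $F$ is not the torus. The lines covering the curve correspond to the conjugates of $\kappa$. The comparison of $ab$ with $ba$ stacks these lines in the order of their conjugates. The case $ab=ba$ occurs at the self-crossings of a line, and there the rule makes the line ascending.
\end{remark}

\section{Open questions}\label{sec:open}

\begin{enumerate}
\item Which knots in $F\times[0,1]$ are produced by the rule~\eqref{eq:rule} as the bi-ordering varies?
\item For which flat virtual knots can the orderings be chosen compatibly with stabilization of the surface? The rule would then lift them to virtual knots.
\end{enumerate}

\appendix

\section{Bi-orderings of surface groups}\label{app}

For completeness we prove (F1). The argument is standard: it uses the expansion of W. Magnus~\cite{MKS} in the manner of D. Rolfsen and B. Wiest~\cite{RW}. Recall that a bi-ordering is the same as a conjugation-invariant set of positive elements which is closed under products, omits $1$, and contains exactly one of $g,g^{-1}$ for each $g\ne1$.

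\begin{lemma}\label{lem:magnus}
Let $N$ be the free group on a totally ordered set $X$. Then $N$ has a bi-ordering preserved by every automorphism $\theta$ that acts on $N/[N,N]$ by an order-preserving permutation $\pi$ of $X$.
\end{lemma}

\begin{proof}
Send $x\in X$ to $1+\xi_x$ in the ring of integral power series in non-commuting variables $\xi_x$. The resulting homomorphism $\mu$ is injective. Indeed, for a reduced word $x_1^{n_1}\cdots x_s^{n_s}$ with $x_j\ne x_{j+1}$, the coefficient of $\xi_{x_1}\cdots\xi_{x_s}$ in its image is $n_1\cdots n_s\ne0$.

For $g\ne1$, let $\lambda(g)$ be the nonzero homogeneous part of $\mu(g)-1$ of least degree. Call $g$ positive if the lexicographically first monomial of $\lambda(g)$ has a positive coefficient. Inversion changes the sign of $\lambda(g)$, and conjugation leaves $\lambda(g)$ unchanged. If $g$ and $h$ are positive, then $\lambda(gh)$ is $\lambda(g)$, $\lambda(h)$ or their sum, so $gh$ is positive. This defines a bi-ordering.

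The series $\mu(\theta(g))$ is obtained from $\mu(g)$ by replacing each $\xi_x$ with $\mu(\theta(x))-1$, which equals $\xi_{\pi(x)}$ plus terms of higher degree. So $\lambda(\theta(g))$ is $\lambda(g)$ with the variables renamed by $\pi$, and $\theta$ preserves positivity.
\end{proof}

\begin{proof}[Proof of \textup{(F1)}]
If $F$ has boundary or is the sphere, then $G$ is free and Lemma~\ref{lem:magnus} applies. If $F$ is closed of genus $r\ge1$, then
\[
G=\langle t,a,x_1,\dots,x_{2r-2}\mid tat^{-1}=ua\rangle,\qquad u=[x_1,x_2]\cdots[x_{2r-3},x_{2r-2}].
\]
Let $N$ be the free group on $a$ and the letters $x_{i,n}$, where $1\le i\le 2r-2$ and $n\in\Z$. Let $u_0$ be the word $u$ written in the letters $x_{i,0}$. Define an automorphism of $N$ by $\theta(a)=u_0a$ and $\theta(x_{i,n})=x_{i,n+1}$. Eliminating the generators $x_{i,n}=t^nx_{i,0}t^{-n}$, $n\ne0$, identifies $N\rtimes_\theta\langle t\rangle$ with $G$.

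Put $a$ first and order the $x_{i,n}$ lexicographically by $(i,n)$. By Lemma~\ref{lem:magnus}, $N$ has a $\theta$-invariant bi-ordering. Call $ht^n$, $h\in N$, positive if $n>0$, or if $n=0$ and $h>1$. This is a bi-ordering of $G$.
\end{proof}

\end{document}
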